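# Sharp lower-tail asymptotics for triangles below, at and above the critical density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the number of triangles in $G(n,p)$ and let $\mu=\mathbb EX$. Lintott, Perkins and Yap determined $\mathbb P[X=k]$ up to a factor $1+o(1)$ for $k\le(1-\varepsilon)\mu$ and $p=o(n^{-2/3})$. We do this for all $0\le k\le\mu$ when $p\le(\sqrt{\mathrm e/2}-\varepsilon)n^{-1/2}$, and for all $(\mathrm e^{-3/2}+\varepsilon)\mu\le k\le\mu$ when $p\le n^{-\varepsilon}$. The result is new even for $k=0$. One explicit formula covers the whole range $p=o(n^{-1/2})$.

## 1. Introduction

### Previous results

Write $\mu=\binom n3p^3$. Frieze [F] proved that $\mathbb P[X=k]\sim\mu^k\mathrm e^{-\mu}/k!$ for $k\le\mu$ and $p=o(n^{-4/5})$, and asked about larger $p$. The best result for general $k$ is due to Lintott, Perkins and Yap [LPY]. For $p=o(n^{-2/3})$ and $k\le(1-\varepsilon)\mu$, with $\theta=6k/(np)^3$, they proved
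$$\mathbb P[X=k]\sim\frac{\mu^k\mathrm e^{-\mu}}{k!}\exp\Big(\frac{(1-\theta)^2}{4}n^4p^5-\frac{(1-\theta)^2(2\theta+7)}{12}n^5p^7\Big).$$

For $k=0$, asymptotics are known when $p\le n^{-1/2-\varepsilon}$, by Stark and Wormald [SW] and by Mousset, Noever, Panagiotou and Samotij [MNPS]. They are also known in the denser, nearly bipartite regime (see [JPP]). Local central limit theorems [RR, GK, AM] cover $k$ close to $\mu$.

For large deviations at $p=\Theta(n^{-1/2})$, only the asymptotics of the *logarithm* of the probability were known. Jenssen, Perkins, Potukuchi and Simkin found them below a tree uniqueness threshold [JPPS1]. Kwan and Pham [KP], and for $k=0$ also [JPPS2], treated the whole critical window. For $n^{-1/2}\ll p\ll1$, the logarithmic asymptotics follow from Kozma and Samotij [KS] and Huang and Li [HL].

### New results

For $s\in[0,1]$ put
$$\zeta=1-s,\qquad \lambda=\frac p{1-p},\qquad Z=Z(s)=\mathbb E\,s^X,$$
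with $0^0=1$. Let $\eta\in(0,p]$ be the unique solution of the first equation below, and define $u$ by the second:
$$\frac{\eta}{1-\eta}=\lambda(1-\zeta\eta^2)^{n-3},\qquad u=\zeta n\eta^2.\tag{1}$$
The Bethe approximation to $\log Z$ is
$$B=\binom n2\log\big(1-p+p(1-\zeta\eta^2)^{n-2}\big)-2\binom n3\log(1-\zeta\eta^3).$$
We first expand its error to all orders.

**Theorem 1.** There are functions $f_j(u,\zeta)$, $j\ge2$, polynomial in $\zeta$ and analytic in $|u|<1/2$, with the following property. Fix $J\ge2$ and $u_0<1/2$. Uniformly over $n\ge3$, sufficiently small $p$, and $s\in[0,1]$ with $u\le u_0$,
$$\log Z(s)=\Lambda_J(s)+O(n^2p^{J+1}),\qquad \Lambda_J(s):=B+n(n-1)\sum_{j=2}^Jf_j(u,\zeta)\eta^j.\tag{2}$$
Each $f_j$ is an integral of a rational function and is computed by the finite procedure in Section 2. In particular, $f_2=\zeta\phi/u$ and $f_3=\zeta\chi/u$, where
$$\phi=\frac12\Big(u-\frac{u^2}2-\log(1+u)\Big)+\frac{\zeta u^3}{24},$$
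$$\begin{aligned}\chi={}&\frac{u^3}{2(1+u)}-\frac{\zeta u^4(15-7\zeta+\zeta^2)}{12}\\&+\zeta u^5\left[\frac1{12(1+u)^3}+\frac{1-3u}{4(1+u)^2}+\frac{4-\zeta}{2(1+u)}+\frac1{1+2u}\Big(\frac1{1+u}-\frac\zeta4\Big)^2\right].\end{aligned}$$

**Theorem 2 (main theorem).** Fix $\varepsilon>0$ and $J\ge2$. Suppose that $n^2p^{J+1}\to0$ and that $k$ is an integer with
$$0\le k\le\mu,\qquad \frac k\mu\ge \mathrm e^{-3/2}\Big(1-\frac{\mathrm e}{2np^2}\Big)+\varepsilon.\tag{3}$$
For large $n$, the equation $s\Lambda_J'(s)=k$ has a largest solution $s\in[0,1]$. At this $s$,
$$\mathbb P[X=k]\sim\frac{(k/\mathrm e)^k}{k!}\cdot\frac{s^{-k}\mathrm e^{\Lambda_J(s)}}{\sqrt V},\qquad V=1+\frac{3sn\eta^2}{1+2u}.\tag{4}$$
If also $\mu\to\infty$ and $k\le(1-\varepsilon)\mu$, then $\mathbb P[X\le k]\sim\mathbb P[X=k]/(1-s)$.

The theorem includes the following ranges.

- **All $0\le k\le\mu$ when $p\le(\sqrt{\mathrm e/2}-\varepsilon)n^{-1/2}$**, taking $J=4$. In particular, it gives the probability of triangle-freeness up to a factor $1+o(1)$ in this part of the critical window.
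- **All $(\mathrm e^{-3/2}+\varepsilon)\mu\le k\le\mu$ when $p\le n^{-\varepsilon}$**, taking $J\ge2/\varepsilon$. Here $\mathrm e^{-3/2}=0.223\ldots$.

**Corollary 3.** If $p=o(n^{-1/2})$ and $0\le k\le\mu$, then
$$\mathbb P[X=k]\sim\frac{(k/\mathrm e)^k}{k!}\,\min_{0\le s\le1}s^{-k}\exp\big(B+n\phi+n\eta\chi\big).$$

In the critical window, (3) is the uniqueness condition under which [JPPS1] obtained logarithmic asymptotics. We do not claim that it is optimal. The phase transition occurs later: at $p\approx4.341\,n^{-1/2}$ for $k=0$ [KP], and at $k/\mu\approx0.0092$ for $n^{-1/2}\ll p\ll1$ [HL].

### Method

We prove (2) from an exact recursion for partition functions in which all pairs inside a small vertex set are pinned to fractional values. The recursion has a formal solution, and a contraction argument shows that this solution is accurate. The contraction step follows the philosophy of Weitz [W] and [JPPS1]. We evaluate $f_2$ and $f_3$ with the loop series of Chertkov and Chernyak [CC]. Theorem 2 then follows by exponential tilting, as in Bahadur and Ranga Rao [BR], from a local limit theorem that we prove for the tilted measure.

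Throughout, $x_e$ is the indicator of the edge $e$, and $x_T=\prod_{e\subset T}x_e$ for a triple $T$. Thus $Z=\mathbb E\prod_T(1-\zeta x_T)$.

## 2. The expansion to all orders

In this section $u\le u_0$, constants depend only on $u_0$ and $J$, and $o(1)$ refers to $p\to0$, uniformly in $n$ and $\zeta$. Equation (1) says that $\lambda=\eta\mathrm e^{u+\psi}$, where
$$\psi=-\log(1-\eta)+3\log(1-\zeta\eta^2)+u\sum_{i\ge1}\frac{(\zeta\eta^2)^i}{i+1}=O(\eta).$$
In particular, $\eta\asymp p$.

### 2.1 An exact recursion

A *weighting of level $r\ge2$* is a map $\tau:\binom{[r]}2\to[0,1]$. For $A\subseteq[r]$ and $t\in[0,1]$, let $\tau\oplus tA$ be its extension to level $r+1$ that equals $t$ on the pairs $\{a,r+1\}$ with $a\in A$, and $0$ on the other new pairs.

We consider functions $h(\tau;a,b)$ of a weighting and two distinct vertices of it. Write $\|h\|_r$ for the supremum of $|h|$ at level $r$. Put
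$$I_Ah(\tau)=\int_0^1\sum_{a\in A}h(\tau\oplus tA;a,r+1)\,dt,\qquad Kh(\tau;a,b)=I_{\{a,b\}}h(\tau).$$
Then $\|Kh\|_r\le2\|h\|_{r+1}$.

Let $\omega_A=\prod_{e\in\binom A2}(1-\zeta\tau_e)$, and let $\omega_A^{ab}$ be the same product without the factor $e=ab$. At level $r$, define
$$\mathcal Rh(\tau;a,b)=-u-\psi+(u-\zeta r\eta^2)\,\frac{\sum_{A\supseteq\{a,b\}}\eta^{|A|-2}\,\omega_A^{ab}\,\mathrm e^{-I_Ah(\tau)}}{\sum_{A}\eta^{|A|}\,\omega_A\,\mathrm e^{-I_Ah(\tau)}},\tag{5}$$
where $A$ ranges over subsets of $[r]$. This operator depends on $u,\zeta,\eta$, and not otherwise on $n$.

For $r\le n$, let
$$Z_r(\tau)=\mathbb E\prod_{T\not\subseteq[r]}(1-\zeta x_T),$$
where $x_e$ is replaced by $\tau_e$ for $e\subseteq[r]$. This is a positive polynomial in $\tau$, non-increasing in each coordinate. Put
$$g(\tau;a,b)=-\frac{\partial\log Z_r(\tau)}{\partial\tau_{ab}},\qquad h^*=g-u-\psi.$$

**Lemma 4.** We have $h^*=\mathcal Rh^*$ at every level $r<n$. At level $n$, we have $h^*=\mathcal Rh$ for every $h$. At all levels $r\le n$, $|h^*|\le2u+|\psi|\le2$.

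*Proof.* Let $r<n$. Conditioning on the neighbourhood $A$ of $r+1$ in $[r]$ gives
$$Z_r(\tau)=(1-p)^r\sum_A\lambda^{|A|}\omega_AZ_{r+1}(\tau\oplus 1A).$$
The variable $\tau_{ab}$ occurs in $n-r$ factors, which play symmetric roles. Hence
$$-\frac{\partial Z_r(\tau)}{\partial\tau_{ab}}=\zeta(n-r)(1-p)^r\sum_{A\supseteq\{a,b\}}\lambda^{|A|}\omega_A^{ab}Z_{r+1}(\tau\oplus 1A).$$
Integrating $g$ along the path $\tau\oplus tA$ shows that
$$\lambda^{|A|}Z_{r+1}(\tau\oplus 1A)=\eta^{|A|}\mathrm e^{-I_Ah^*(\tau)}Z_{r+1}(\tau\oplus\emptyset).$$
Dividing the second display by the first gives the recursion. At level $n$, both $g$ and $u-\zeta r\eta^2$ vanish.

Finally, compare the term $A$ of the second sum with the term $A\setminus\{a,b\}$ of the first. Monotonicity gives $0\le g\le\zeta n\lambda^2=u\mathrm e^{2u+2\psi}\le3u$. ∎

Write $\mathcal Rh=u(\mathrm e^{-Kh}-1)+\mathcal Eh$. Suppose that $r\eta\le1$ and $\|h\|_{r+1},\|h'\|_{r+1}\le2$. Then
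$$\|\mathcal Eh\|_r=O(r\eta),\qquad\|\mathcal Eh-\mathcal Eh'\|_r=O(r\eta)\,\|h-h'\|_{r+1}.\tag{6}$$
Indeed, the denominator in (5) is at least $1$. Apart from $A=\{a,b\}$ in the numerator and $A=\emptyset$ in the denominator, the terms and their Lipschitz constants sum to $O\big(\sum_{i\ge1}i\binom ri(\mathrm e^2\eta)^i\big)=O(r\eta)$.

### 2.2 A formal solution

A *graph polynomial with roots $a_1,\dots,a_\ell$* is a finite linear combination of the functions
$$\sum_{a_{\ell+1},\dots,a_m\in[r]}\ \prod_{i<j}\tau_{a_ia_j}^{m_{ij}},$$
where the $m_{ij}$ are non-negative integers and $a_1,\dots,a_m$ must be distinct. It is regarded as a function on all levels at once. For example, $r$ is a graph polynomial.

Splitting sums according to which indices coincide shows that graph polynomials are closed under products, under adding a root, and under summing over a root.

If $h$ is a graph polynomial with two roots, then $I_Ah$ is a graph polynomial rooted at $A$. To see this, split according to which summation indices equal which elements of $A$. Each factor involving $r+1$ then becomes $0$ or a power of $t$. This operation increases neither the degree nor the number of summation indices.

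So $K$ preserves the finite-dimensional space $\mathcal P_d$ of graph polynomials with two roots, degree at most $d$, and at most $d$ summation indices. If $Kv=\alpha v$ in its complexification, then for all $m$,
$$|\alpha|^m\|v\|_r\le2^m\|v\|_{r+m}=O\big(2^m(r+m)^d\big).$$
Thus every eigenvalue has modulus at most $2$. It follows that $(1+uK)^{-1}$, acting on $\mathcal P_d$, is rational in $u$ and has no pole in $|u|<1/2$.

Now treat $u,\zeta,\eta$ as independent variables and substitute $h=\sum_{j\ge1}h_j\eta^j$ in (5). The constant term of $\mathcal Rh$ vanishes. The coefficient of $\eta^j$ is $-uKh_j+S_j$, where $S_j$ is built from $h_1,\dots,h_{j-1}$ by the operations above, with coefficients polynomial in $u$ and $\zeta$. Define successively
$$h_j=(1+uK)^{-1}S_j.$$
Each $h_j$ is a graph polynomial. Its coefficients are polynomial in $\zeta$ and rational in $u$, with no pole in $|u|<1/2$.

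Let $\hat h=\sum_{j\le J}h_j\eta^j$, and choose $d$ with $h_1,\dots,h_J\in\mathcal P_d$. At level $r$, the function $\hat h-\mathcal R\hat h$ is analytic and uniformly bounded for complex $|\eta|\le cr^{-d-1}$, where $c>0$ is small. It vanishes to order $J+1$ at $\eta=0$, so it is $O((r^{d+1}\eta)^{J+1})$. With $R=\lceil\log^2\eta\rceil$, this gives
$$\|\hat h-\mathcal R\hat h\|_r=O(\eta^J),\qquad\|\hat h\|_r=o(1)\qquad(r\le R).\tag{7}$$

### 2.3 Stability

**Lemma 5.** $\|h^*-\hat h\|_2=O(\eta^J)$.

*Proof.* We first show that $\|h^*\|_r=o(1)$ uniformly for $r\le\min(n,R)$.

The map $\Theta(v)=u(\mathrm e^{-2v}-1)$ is decreasing and fixes $0$. With $\xi=2u\mathrm e^{-2v}$,
$$(\Theta\circ\Theta)'(v)=2u\mathrm e^{2u}\,\xi\mathrm e^{-\xi}\le2u_0\mathrm e^{2u_0-1}=:\kappa<1.$$
If $h^*$ takes values in $[\alpha,\beta]$ at level $r+1$, then by (6) its values at level $r$ lie within $O(r\eta)$ of $[\Theta(\beta),\Theta(\alpha)]$.

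Fix $m$. If $n\ge R+2m$, start from $[-2,2]$ at level $r+2m$ and apply this observation $2m$ times. We obtain $\|h^*\|_r\le2\kappa^m+o(1)$. If $n<R+2m$, then $u\le n\eta^2=o(1)$, and Lemma 4 gives $h^*=o(1)$. Since $m$ is arbitrary, the claim follows.

By (6) and (7), for $r<\min(n,R)$ we now have
$$\|h^*-\hat h\|_r\le(2u_0+o(1))\,\|h^*-\hat h\|_{r+1}+O(\eta^J).$$
If $n\le R$, the difference at level $n$ is $O(\eta^J)$ by Lemma 4 and (7). Otherwise the difference at level $R$ is bounded, and $(2u_0+o(1))^{R-2}=O(\eta^J)$. Iterating proves the lemma in both cases. ∎

### 2.4 Proof of (2)

Let $\mathbb P_s$ be the *tilted measure*, with density $s^X/Z(s)$ with respect to $G(n,p)$. Let $q^*$ be the probability of a given edge under it. Then
$$\frac{q^*}{1-q^*}=\lambda\frac{Z_2(1)}{Z_2(0)}=\eta\exp\Big(-\int_0^1h^*(t;1,2)\,dt\Big).\tag{8}$$
Also put
$$q=\frac{p(1-\zeta\eta^2)^{n-2}}{1-p+p(1-\zeta\eta^2)^{n-2}}=\frac{\eta(1-\zeta\eta^2)}{1-\zeta\eta^3},\tag{9}$$
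where the second equality follows from (1). By (9), the partial derivative of $B$ with respect to $\eta$ vanishes.

Fix $n$ and $\zeta$ and vary $p$. Then
$$\frac{d(\log Z-B)}{d\log\lambda}=\binom n2(q^*-q),\qquad\frac{d\log\lambda}{d\log\eta}=\frac1{1-\eta}+\frac{2(u-3\zeta\eta^2)}{1-\zeta\eta^2}.$$
Both $q^*$ and $q$ equal $\eta+O(\eta^2)$. Inserting Lemma 5 into (8) therefore gives
$$\frac{d(\log Z-B)}{d\log\eta}=n(n-1)\sum_{j=2}^Ja_j(u,\zeta)\eta^j+O(n^2\eta^{J+1}).$$
The $a_j$ do not depend on $J$. They are polynomial in $\zeta$ and rational in $u$, with no pole in $|u|<1/2$.

Integrate from $\eta=0$, where $\log Z=B=0$. The condition $u\le u_0$ holds along the way. This proves (2), with
$$f_j(u,\zeta)=\int_0^1t^{j-1}a_j(t^2u,\zeta)\,dt.$$

## 3. Evaluating $f_2$ and $f_3$

Fix $n$ and $\zeta$ and let $\eta\to0$. Since (2) holds for every $J$, we have an identity of formal power series in $\eta$:
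$$\log Z-B=n(n-1)\sum_{j\ge2}f_j(\zeta n\eta^2,\zeta)\,\eta^j.\tag{10}$$
Its coefficients are polynomials in $n$. Say that the monomial $n^v\eta^e$ has *excess* $e-2v+3$. The parts of (10) of excess $1$ and $2$ are $n^2\eta^2f_2$ and $n^2\eta^3f_3$. We must show that they equal $n\phi$ and $n\eta\chi$.

In this section write $z=-\zeta$ and $w=-u=zn\eta^2$.

### 3.1 The loop series

Define $\xi_T$ by
$$1+\xi_T=(1-\zeta\eta^3)^2\,(1-\zeta x_T)\prod_{e\subset T}(1-\zeta\eta^2)^{-x_e}.$$
Write $\mathbb E^{q}$ for expectation in $G(n,q)$. The two expressions in (9) give, respectively,
$$Z=\mathrm e^B\,\mathbb E^q\prod_T(1+\xi_T),\qquad\mathbb E^q[\xi_T\mid x_e]=0\quad(e\subset T).$$

A *complex* is a non-empty set of triangles that is connected through shared edges. If it covers $e$ edges and $v$ vertices, its *excess* is $e-2v+3$. A *loop* is a complex in which each triangle has at least two edges that lie in other triangles of the complex.

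The weight $W(\mathcal T)=\mathbb E^q\prod_{T\in\mathcal T}\xi_T$ of a complex vanishes unless it is a loop. So $Z\mathrm e^{-B}$ is the sum of $\prod_i W(\mathcal T_i)$ over all families of edge-disjoint loops. By the formal Mayer expansion (see [SS]), $\log Z-B$ equals $\sum_{\mathcal T}W(\mathcal T)$ plus a linear combination of products of two or more loop weights. In each product the union of the loops is a complex, and the coefficient depends only on their intersection pattern.

We claim that a loop with $e$ edges satisfies
$$W(\mathcal T)=z^{|\mathcal T|}\eta^e+O(\eta^{e+1}).\tag{11}$$
Write $\xi_T=zx_T+\xi_T'$. Here $\xi'_T=O(\eta^2)$, and $\xi_T'=O(\eta^3)$ when all three edges of $T$ are absent. Consider the term of the product that uses $\xi'_T$ exactly on a non-empty set $\mathcal S\subseteq\mathcal T$. Its expectation is $O(\eta^{e-\ell+2|\mathcal S|})$, where $\ell$ counts the edges covered only by $\mathcal S$.

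Let each edge distribute one unit equally among its triangles. Each triangle receives at most $2$, so $\ell\le2|\mathcal S|$. By connectivity, the inequality is strict unless $\mathcal S=\mathcal T$. In that case we gain a further factor $\eta$, because all edges are absent with probability $1-O(\eta)$. This proves (11).

We need one more order in two cases. For the *tetrahedron*, consisting of all four triangles of $K_4$, we have $\ell=0,1,3,6$ when $|\mathcal S|=1,2,3,4$. Hence
$$W=z^4\eta^6+O(\eta^8).\tag{12}$$

An *$m$-wheel* is the cone over a cycle of length $m\ge3$. Average $\xi_T$ over its rim edge. The result has mean zero given either spoke, so it equals $b(x_1-q)(x_2-q)$, where $x_1,x_2$ are the spoke indicators. The coefficient of $x_1x_2$ shows that $b=z\eta+O(\eta^3)$. Hence
$$W=(bq(1-q))^m=z^m\eta^{2m}(1-m\eta)+O(\eta^{2m+2}).\tag{13}$$

### 3.2 Loops of small excess

Let $ca$ and $cb$ be edges of a complex. An *$m$-fan at $c$ from $a$ to $b$* consists of triangles $cv_{i-1}v_i$ for $1\le i\le m$, where $v_0=a$, $v_m=b$, and the other $v_i$ are distinct new vertices. For $m=1$ we require the edge $ab$ to be new. A *filling* is a new triangle whose three edges are already covered.

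**Lemma 6.** Every loop has excess at least $1$. The loops of excess $1$ are the wheels and the tetrahedron. The loops of excess $2$ form the following disjoint families.

- **(a)** Three or four triangles of a $K_4$, together with an $m$-fan, $m\ge3$.
- **(b)** Sets of triangles of $K_5$ minus an edge in which some $K_4$ has at least three triangles and the fifth vertex lies in at least two.
- **(c)** Cones over triangle-free theta graphs (three internally disjoint paths with common ends).
- **(d)** Two triangles $cc'a$ and $cc'b$, with fans from $a$ to $b$ at $c$ and at $c'$, each of at least two triangles.
- **(e)** A triangle $cc'a$, with a fan at $c$ from $c'$ to $a$ and a fan at $c'$ from $c$ to $a$, each of at least three triangles.
- **(f)** Two loops of excess $1$ joined edge to edge by a strip of $\ell\ge0$ triangles, with no further identification of vertices.

*Proof.* Call a complex *reducible* if it can be partitioned into two complexes with exactly one edge in common. We first treat irreducible complexes, building them one strip at a time.

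Take a proper subcomplex and call its edges and vertices old. Group the remaining triangles into classes connected through new edges. By irreducibility, each class covers at least two old edges. So there is a sequence $T_1,\dots,T_m$ of new triangles, consecutive ones sharing a new edge, with distinct old edges $e\subset T_1$ and $f\subset T_m$. Add a shortest such sequence.

If $m=1$, this is a filling or a $1$-fan. If $m\ge2$, minimality implies that the only old edges are $e$ in $T_1$ and $f$ in $T_m$, and that non-consecutive triangles share no edge. So we add $2m-1$ edges and at most $m-1$ vertices, and the excess rises by at least $1$.

If it rises by exactly $1$, the strip has $m+2$ vertices, and $e$ and $f$ share a vertex $c$. Each $T_i$ with $i\ge2$ then introduces a vertex not seen earlier in the strip, so $c$ lies in every $T_i$. Thus fillings preserve the excess, fans raise it by $1$, and all other steps raise it by more.

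Starting from one triangle, the first step creates a ring of $M$ triangles with $2M$ edges. If one vertex lies on all $M$ shared edges, the ring is a wheel. Otherwise, as we move around the ring from one shared edge to the next, every vertex enters at some step. Only one vertex enters at each step, so there are at most $M$ vertices and the excess is at least $3$.

Hence the only irreducible complex of excess $0$ is a single triangle. Those of excess $1$ are the wheels and the tetrahedron, since only the $3$-wheel admits a filling. Those of excess $2$ arise from a wheel by adding one fan and some fillings.

If such a complex contains a $3$-wheel, start from that wheel. The fan has at least two triangles, and we obtain (a) or (b).

Otherwise start from a wheel with at least four spokes. The fan is at the hub, or at a rim vertex between two rim edges, or at a rim vertex between a spoke and a rim edge. Since there is no $3$-wheel, these give (c), (d) and (e), none of which admits a filling. In these three families the hubs are the vertices whose links contain a cycle, so each description can be recovered from the complex.

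Conversely, adding fans and fillings preserves irreducibility, and an irreducible complex with more than one triangle is a loop.

Finally, gluing two complexes along one edge adds their excesses, plus $2$ for each further common vertex. A reducible loop splits into irreducible pieces glued along edges in a tree pattern. It has at least two end pieces, and no end piece is a single triangle. So its excess is at least $2$, with equality exactly in case (f). ∎

### 3.3 Summation

A product of $m\ge2$ loop weights contributes only to excess at least $3$. Indeed, the loops can be ordered so that each shares two vertices with the earlier ones. The excess of the resulting monomials is then at least the sum of the excesses of the loops, plus $m-1$. Replacing $n(n-1)\cdots(n-v+1)$ by $n^v$ when counting single loops also affects only excess at least $3$.

By (12) and (13), the part of excess $1$ is
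$$n\sum_{m\ge3}\frac{w^m}{2m}+\frac{nzw^3}{24}=n\phi.$$

Put $P_i=w^i/(1-w)$. The correction in (13) contributes $-n\eta P_3/2$ to excess $2$. An $m$-fan between two given edges contributes a factor $w^m/(n\eta)$. So (11) gives the following totals.

| Family | Contribution |
|---|---|
| (a) | $\dfrac{n^4\eta^6}{24}(4z^3+z^4)\cdot\dfrac{12P_3}{n\eta}$ |
| (b) | $\dfrac{n^5\eta^9}{12}\big(z(3z^2+z^3)^2+(6z^5+z^6)\big)$ |
| (c) | $\dfrac{n^3\eta^2}{2}\cdot\dfrac{P_2^3+3wP_3^2}{6(n\eta)^3}$ |
| (d) | $\dfrac{n^4\eta^5z^2}{4}\Big(\dfrac{P_2}{n\eta}\Big)^2$ |
| (e) | $\dfrac{n^3\eta^3z}{2}\Big(\dfrac{P_3}{n\eta}\Big)^2$ |
| (f) | $\dfrac12\cdot\dfrac{n^2(P_3+zw^3/4)^2}{n^2\eta/2}\cdot\dfrac1{1-2w}$ |

The less obvious factors arise as follows.

- In (a), $K_4$ has $12$ pairs of adjacent edges.
- In (b), the two summands correspond to using or omitting the triangle common to the two copies of $K_4$.
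- In (c), the three unordered paths either all have length at least $2$, or one has length $1$ and the others have length at least $3$.
- In (f), loops of excess $1$ with a marked edge have total weight $n(P_3+zw^3/4)$. Each triangle of the strip has weight $w$ and offers two exit edges. Gluing on the second loop divides by the weight $n^2\eta/2$ of an edge.

Add these six terms and $-n\eta P_3/2$, and substitute $z=-\zeta$ and $w=-u$. The result is $n\eta\chi$. This completes the proof of Theorem 1. ∎

## 4. The saddle point

From now on $n\to\infty$ under the hypotheses of Theorem 2, and we pass to subsequences freely. Write $\Lambda=\Lambda_J$ and $y=np^2$.

**Lemma 7.** The function $u$ decreases in $s$, and $\Lambda'(1)=\mu$. Fix $u_1<1/2$. Uniformly where $u\le u_1$,
$$\zeta y=(1+o(1))\,u\mathrm e^{2u},\qquad du/ds=O(y),\qquad V\asymp1+y,$$
$$\Lambda'(s)=(1+o(1))\,\mu\mathrm e^{-3u},\qquad(s\partial_s)^2\Lambda=(1+o(1))\,s\mu\mathrm e^{-3u}V.$$

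*Proof.* As $\zeta$ increases, (1) shows that $\eta$ decreases, and hence that $\zeta\eta^2$ increases. We have $\eta\sim p\mathrm e^{-u}$. This gives the estimate for $\zeta y$, and hence $V\asymp1+sy\asymp1+y$.

Differentiating (1) gives
$$\frac{d\log\eta}{ds}=\frac{(n-3)\eta^2}{(1-\zeta\eta^2)/(1-\eta)+2(n-3)\zeta\eta^2}\sim\frac{n\eta^2}{1+2u}.$$
Thus $\log\eta$ and $u$ have first derivatives $O(y)$ and second derivatives $O(y^2)$. Since $B$ is stationary in $\eta$,
$$B'=\binom n3\frac{\eta^3}{1-\zeta\eta^3},\qquad B''=B'\Big(3\frac{d\log\eta}{ds}+O(\eta^3)\Big).$$
Since $f_2$ is divisible by $u$ and $u\le y$, we have
$$(\Lambda-B)'=O\big(n^2p^2y+n^2p^3(1+y)\big)=o(\mu).$$
In the same way, $(\Lambda-B)''=o(\mu(1+y))$. The stated estimates follow.

Every $\xi_T$ is divisible by $\zeta$, so every loop weight is divisible by $\zeta^2$. By (10), so is each $f_j(\zeta n\eta^2,\zeta)$. Hence $\Lambda'(1)=B'(1)=\mu$. ∎

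Choose $u_0<1/2$ close to $1/2$ in terms of $\varepsilon$, and fix $u_1\in(u_0,1/2)$. Let $[s_0,1]$ be the set of $s\in[0,1]$ with $u\le u_0$. By Lemma 7, $s\Lambda'(s)$ increases strictly to $\mu$ on this interval.

If $s_0=0$, it starts at $0$. Otherwise $u(s_0)=u_0$, which forces $y\ge1$. Then (3) gives
$$\frac{s_0\Lambda'(s_0)}\mu=\Big(1-\frac{u_0\mathrm e^{2u_0}}y\Big)\mathrm e^{-3u_0}+o(1)<\frac k\mu.$$
So $s\Lambda'(s)=k$ has exactly one solution in $[s_0,1]$. Fix this $s$, and note that $k\asymp s\mu$.

By Theorem 1, $Z\sim\mathrm e^\Lambda$ uniformly where $u\le u_1$. If $k=0$, then $s=0$ and (4) follows. Otherwise we use
$$\mathbb P[X=j]=Z(s)s^{-j}\,\mathbb P_s[X=j].\tag{14}$$

**The case of fixed $k\ge1$.** Here $np\ge1$ and $sy=O(1/(n^2p))=o(1)$. So $V\to1$, and $u$ varies by $o(1)$ on $[0,s]$. For $v\in[0,1]$, Lemma 7 gives
$$\mathbb E_sv^X=Z(sv)/Z(s)\to\mathrm e^{k(v-1)}.$$
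Thus $X$ converges under $\mathbb P_s$ to a Poisson variable with mean $k$, and (14) gives (4).

**The case $k\to\infty$.** Put $\sigma^2=kV\asymp k(1+y)$, and note that $\sigma=O(n^2)$. We may assume that $y$ is bounded or that $y\to\infty$. In the latter case $s\to1$ and $k\asymp n^3p^3$. In both cases $k=\Omega((1+y)^3)$. Hence $\sigma/(1+y)\to\infty$ and $k/(1+y)=\Omega(\sigma)$.

For $0\le v\le c/(1+y)$ with $c$ small, the point $s\mathrm e^{-v}$ has $u\le u_1$. Taylor's theorem and Lemma 7 give
$$\log\mathbb E_s\mathrm e^{-v(X-k)}=O(v^2\sigma^2)+o(1).$$
When $v(1+y)\to0$, the right side is more precisely $(\frac12+o(1))v^2\sigma^2+o(1)$. Taking $v=c/(1+y)$ and applying Markov's inequality yields
$$\mathbb P_s[X<k/2]\le\mathrm e^{-\Omega(\sigma)}.\tag{15}$$

Taking $v=a/\sigma$ shows that $U=(X-k)/\sigma$ satisfies $\mathbb E_s\mathrm e^{-aU}\to\mathrm e^{a^2/2}$ for each $a\ge0$. Hence $U$ converges in law to $N(0,1)$. (Tilt its law by $\mathrm e^{-U}$, apply the continuity theorem for moment generating functions, and tilt back.)

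Let $\Phi(t)=\mathbb E_s\mathrm e^{itX}$. We prove the following in Section 5.

**Proposition 8.** If $k\to\infty$, then uniformly for $0<|t|\le\pi$,
$$|\Phi(t)|=O\big((t\sigma)^{-2}\big)+o(1/\sigma).$$

It follows that $\sigma\int_{A/\sigma\le|t|\le\pi}|\Phi(t)|\,dt=O(1/A)+o(1)$ for each fixed $A$. The central limit theorem handles $|t|\le A/\sigma$. Fourier inversion now gives, uniformly in $j$,
$$\sqrt{2\pi}\,\sigma\,\mathbb P_s[X=j]=\mathrm e^{-(j-k)^2/(2\sigma^2)}+o(1).\tag{16}$$
Together with (14) and Stirling's formula, this proves (4).

**The tail probability.** Suppose that $\mu\to\infty$ and $1\le k\le(1-\varepsilon)\mu$; the case $k=0$ is trivial. By (14),
$$\frac{\mathbb P[X\le k]}{\mathbb P[X=k]}=\sum_{j\ge0}s^j\,\frac{\mathbb P_s[X=k-j]}{\mathbb P_s[X=k]}.$$
For fixed $k$ we have $s\to0$, and the sum tends to $1$. For $k\to\infty$, the relations $k/\mu\sim(1-\zeta)\mathrm e^{-3u}$ and $u\le\zeta y$ give $\zeta=\Omega(1/(1+y))$. So $\zeta\sigma\to\infty$, and by (16) the sum is $(1+o(1))/\zeta$. This proves Theorem 2, given Proposition 8.

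**Proof of Corollary 3.** Take $J=3$. Then $u=o(1)$ and $V=1+o(1)$ on all of $[0,1]$, and $\Lambda_3=B+n\phi+n\eta\chi+o(1)$ uniformly. The saddle point minimises $s^{-k}\mathrm e^{\Lambda_3(s)}$, because $s\Lambda_3'(s)$ is increasing. ∎

## 5. Proof of Proposition 8

In this section $\mathbb P$ and $\mathbb E$ refer to the tilted measure. Call an event *negligible* if it has probability $o(1/\sigma)$.

For a pair $e$, let $d_e$ be its number of common neighbours. Put
$$\rho_e=(1-x_e)\lambda s^{d_e},\qquad\gamma_e=\mathrm e^{itd_e}-1,\qquad\nabla_eF=F(G+e)-F(G).$$
Adding $e$ creates $d_e$ triangles. So for every function $F$ we have the discrete Georgii–Nguyen–Zessin identity
$$\mathbb E[x_eF(G)]=\mathbb E[\rho_eF(G+e)].\tag{17}$$
In particular, if $b_e$ does not depend on $x_e$, then
$$\mathbb E[b_e(x_e-\rho_e)F]=\mathbb E[b_e\rho_e\nabla_eF].\tag{18}$$

Given all other pairs, an edge is present with probability at most $p$. So the tilted measure is stochastically dominated by $G(n,p)$. The same holds for the remaining pairs after conditioning on any set of pairs.

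### 5.1 Integration by parts

**Lemma 9.** Let $Y=\sum_{e\in G}|\gamma_e|^2$. For every $m>0$,
$$|\Phi(t)|\le\mathbb P[Y<2m]+O(t^2\sigma^2/m^2).$$

*Proof.* Put
$$D_0=\sum_e\gamma_e(x_e-\rho_e),\qquad D=\sum_e\gamma_e(x_e\mathrm e^{-itd_e}-\rho_e)=D_0+Y.$$
By (17) and (18), for every function $H$,
$$\mathbb E[\mathrm e^{itX}DH]=\mathbb E\Big[\mathrm e^{itX}\sum_e\gamma_e\rho_e\nabla_eH\Big],\qquad\mathbb E|D_0|^2=\mathbb E\sum_e\gamma_e\rho_e\nabla_e\overline{D_0}.$$

Take $H=\overline D/\max(|D|,m)^2$, which is an $m^{-2}$-Lipschitz function of $D$. Then $0\le DH\le1$, and $DH=1$ unless $Y<2m$ or $|D_0|>m$. By Chebyshev's inequality,
$$|\Phi(t)|\le\mathbb P[Y<2m]+m^{-2}\,\mathbb E\sum_e|\gamma_e|\rho_e\big(|\nabla_eD|+|\nabla_eD_0|\big).\tag{19}$$

Adding a missing edge $e=ab$ changes its own term in $D$ or $D_0$ by at most $2|t|d_e$. It also raises $d_f$ by one for $\deg a+\deg b$ pairs $f$. Of these, $2d_e$ are edges, and their terms change by at most $|t|$. The other terms change by at most $\lambda|t|(1+\zeta d_fs^{d_f})\le2\lambda|t|$. So both gradients are at most
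$$|t|\big(4d_e+2\lambda(\deg a+\deg b)\big).$$

Also $|\gamma_e|\rho_e\le\lambda s|t|d_e$. By domination, the expectation in (19) is $O(t^2sn^2p\,y(1+y))=O(t^2\sigma^2)$. ∎

### 5.2 The case $y=o(\log n)$

We show that, uniformly for $0<|t|\le\pi$,
$$|\Phi(t)|\le\mathrm e^{O(1+y)}(t\sigma)^{-2}+o(1/\sigma).\tag{20}$$
Recall that either $y$ is bounded, or $y\to\infty$ and then $k\ge n$.

Let $N_j$ count the edges of $G$ that lie in exactly $j$ triangles. Put
$$\Delta=2(np+1/p),\qquad L=k^{1/4},\qquad\beta=\mathrm e^2\lambda\Delta=O(1+y),\qquad m=\tfrac12k\mathrm e^{-\beta}.$$
For large $n$ we have $m/L\ge\sqrt k$.

Let $\mathcal G$ be the decreasing event that all degrees are at most $\Delta$ and every edge of $G$ lies in at most $L$ triangles. Its complement is negligible. For degrees this is Chernoff's bound, as $\Delta\ge4\sqrt n$. For $\ell=\lceil L\rceil$, repeated use of (17) bounds the probability that some edge lies in at least $\ell$ triangles by
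$$n^2\lambda\,\frac{(sn\lambda^2)^\ell}{\ell!}=O\Big(k\frac{(2y)^{\ell-1}}{\ell!}\Big)=O(k\mathrm e^{-\ell}).$$

Let $F=\mathbf 1_{\mathcal G}\exp(-(N_1-m)_+/L)$. If $G+f\in\mathcal G$, then adding $f$ lowers $N_1$ by at most $2L$. Hence $F(G+f)\le\mathrm e^2F(G)$ always.

For $j\ge2$, there are $2jN_j$ ordered pairs $(e,f)$ of distinct edges in a common triangle with $d_e=j$. Apply (17) to $f$. Before $f$ is added, $e$ lies in $j-1$ triangles, and on $\mathcal G$ there are at most $2\Delta$ choices of $f$ for each $e$. Therefore
$$j\,\mathbb E[N_jF]\le\beta\,\mathbb E[N_{j-1}F].$$
Since $3X=\sum_jjN_j$, iteration gives $3\,\mathbb E[XF]\le\mathrm e^\beta\,\mathbb E[N_1F]$.

The left side is at least $\frac32k(\mathbb EF-\mathbb P[X<k/2])$. Splitting at $N_1=2m$ shows that the right side is at most $k\,\mathbb EF+k\mathrm e^{-m/L}$. Hence
$$\mathbb P[\mathcal G,\ N_1\le m]\le\mathbb EF\le3\,\mathbb P[X<k/2]+2\mathrm e^{-m/L}.$$
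By (15), the event $N_1\le m$ is negligible. Since $Y\ge4t^2N_1/\pi^2$, Lemma 9 gives (20).

This proves Proposition 8 for bounded $y$.

### 5.3 Low frequencies when $y\to\infty$

Let $M=C(y+\log n)$, and let $\mathcal M$ be the event that $d_e\le M$ for all pairs $e$. For a large constant $C$, domination gives $\mathbb P[\mathcal M^c]\le n^{-10}$.

Outside a negligible event, $\mathcal M$ holds, $X\ge k/2$, and $G$ has at most $n^2p$ edges. For $|t|\le\pi/M$, the Cauchy–Schwarz inequality then gives
$$Y\ge\frac{4t^2}{\pi^2}\sum_{e\in G}d_e^2\ge\frac{4t^2}{\pi^2}\cdot\frac{9X^2}{n^2p}=\Omega(t^2\sigma^2).$$
Lemma 9 proves Proposition 8 for these $t$.

It remains to prove that $|\Phi(t)|=o(1/\sigma)$ for $\pi/M\le|t|\le\pi$. If $y=o(\log n)$, this follows from (20), because $\sigma^2\ge n$.

### 5.4 High frequencies when $y=\Omega(\log n)$

Now $M=O(y)$ and $\zeta=O(1/y)$, so $s^M=\Omega(1)$. As in Gilmer and Kopparty [GK], we condition outside a matching.

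Fix disjoint pairs $e_1,\dots,e_r$, with $r=\lfloor n/4\rfloor$. Given all other pairs, the numbers $d_{e_j}$ are determined, the indicators $x_{e_j}$ are independent, and $X-\sum_jd_{e_j}x_{e_j}$ is constant. When $d_{e_j}\le M$, the indicator $x_{e_j}$ has mean $\Theta(p)$. So for a constant $c>0$,
$$|\Phi(t)|\le\mathbb P[\mathcal M^c]+\mathbb E\exp\Big(-cp\sum_j|\gamma_{e_j}|^2\Big).\tag{21}$$

Fix $j$, and write $e_j=ab$ and $\gamma=\gamma_{ab}$. Let $A$ be the set of unmatched vertices. Let $\mathbb P'$, $\mathbb E'$ and $\|\cdot\|$ denote probability, expectation and $L^2$ norm given $d_{e_1},\dots,d_{e_{j-1}}$. This conditioning does not involve the pairs between $\{a,b\}$ and $A$. So (17), (18) and domination remain valid for those pairs.

Put
$$N=\sum_{v\in A}x_{bv},\qquad Q=\sum_{v\in A}x_{bv}\rho_{av},\qquad S=\sum_{v\in A}x_{bv}(x_{av}-\rho_{av}).$$
By (18), $\mathbb E'[S\gamma]=(\mathrm e^{it}-1)\,\mathbb E'[Q(1+\gamma)]$. Hence
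$$|\mathrm e^{it}-1|\,\mathbb E'Q\le\|\gamma\|\,\big(\|S\|+|t|\,\|Q\|\big).\tag{22}$$

We have $Q\le\lambda N$, so $\|Q\|=O(y)$. Also $|\nabla_{av}S|\le2+\lambda\zeta N$, so (18) gives
$$\|S\|^2\le\mathbb E'[\lambda N(2+\lambda\zeta N)]=O(y+\zeta y^2)=O(y).$$

By (17), $\mathbb E'Q=\sum_{v\in A}\mathbb P'[av,bv\in G]$. On $\mathcal M$, adding both $av$ and $bv$ creates at most $2M+1$ triangles. So, applying (17) twice,
$$\mathbb E'Q\ge|A|\,\lambda^2s^{2M+1}\big(\mathbb P'[\mathcal M]-2p\big).$$
Whenever $\mathbb P'[\mathcal M]\ge1/2$, this is $\Omega(y)$. Then (22) and $|t|\ge\pi/M$ yield
$$\|\gamma\|^2=\Omega\big(\min(1,t^2y)\big)=\Omega(1/y).$$
By Markov's inequality, this holds for every $j$ outside an event of probability at most $2r\,\mathbb P[\mathcal M^c]\le n^{-9}$.

Finally put $w_j=cp|\gamma_{e_j}|^2\in[0,1]$, and let $\bar w_j$ be its conditional mean given $d_{e_1},\dots,d_{e_{j-1}}$. Since $\mathrm e^{-w}\le1-w/2$ on $[0,1]$, successive conditioning gives
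$$\mathbb E\exp\Big(\sum_j(\bar w_j/2-w_j)\Big)\le1.$$
Outside the exceptional event, $\sum_j\bar w_j=\Omega(np/y)=\Omega(1/p)$. Thus (21) is at most $\mathrm e^{-\Omega(1/p)}+O(n^{-9})$. This is $o(1/\sigma)$, because $p\le n^{-2/(J+1)}$ and $\sigma=O(n^2)$.

This completes the proofs of Proposition 8 and Theorem 2. ∎
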